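# Heavy-to-heavy quark decays at N³LO: the small-mass expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The expansion of the $b\to c\ell\bar\nu$ rate in $\rho=m_c/m_b$ is extended to $\mathcal O(\alpha_s^3)$. The term linear in $\rho$ is obtained in full, together with every logarithm that multiplies $\rho^2$ and $\rho^3$. The cubic terms require two-loop anomalous dimensions of heavy-light four-quark operators, whose evaluation is presented. Results are also given for charm loops in $b\to u\ell\bar\nu$ and for the muon decay. In the muon rate, the third-order electron-mass correction is $+10.7\times10^{-9}$, about 35 times the current estimate.

## I. Introduction

The rates of $b\to c\ell\bar\nu$ and $\mu\to e\nu\bar\nu$ determine $|V_{cb}|$ and the Fermi constant, and both depend on the mass of the daughter fermion. Pak and Czarnecki expanded the second-order correction in the mass ratio through $\rho^7$ [1,2]. They found a term linear in $\rho$, which dominates the mass effect at that order in the muon decay. The exact second-order mass dependence is now known [3].

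At third order, there is an expansion around $\rho=1$ [4] and there are results at $\rho=0$ [5,6]. To our knowledge, the only information on the approach to $\rho=0$ comes from the leading logarithms of Ref. [7], whose cubic series was corrected in Ref. [2]. The latest prediction of the muon lifetime [8] therefore omits the third-order electron-mass effect and estimates it as $0.3\times10^{-9}$.

Here we determine the third-order coefficients of
$$\rho,\quad \rho\ln\rho,\quad \rho^2\ln^{1,2,3}\rho,\quad \rho^3\ln^{1,2}\rho ,$$
with all color structures included. We do not obtain the non-logarithmic $\rho^2$ and $\rho^3$ terms. Our result thus settles the mass effect in the muon decay, but does not replace Ref. [4] at the physical charm mass.

Section II fixes the notation, Section III constructs the expansion, and Section IV evaluates the anomalous dimensions. The general formulas and two auxiliary calculations are given in the appendices.

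## II. Decay rate and radiative corrections

With pole masses and $\Gamma_0=G_F^2|V_{cb}|^2m_b^5/(192\pi^3)$, we write
$$\Gamma=\Gamma_0\left[X_0+C_F\left(aX_1+a^2X_2+a^3X_3+\dots\right)\right].\tag{1}$$
Here $a=\alpha_s(m_b)/\pi$ is the $\overline{\rm MS}$ coupling with $n_f=N_L+1$ flavors: $N_L$ massless quarks and charm. The analogue of $X_3$ for $b\to u\ell\bar\nu$ is called $U_3$. We abbreviate $L=\ln\rho$ and $\bar C=C_F-C_A/2$, and work in $D=4-2\epsilon$ dimensions. The muon decay corresponds to $C_F=T_R=1$, $C_A=N_L=0$.

The coupling obeys $da/d\ln\mu^2=-\beta_0a^2-\beta_1a^3$, with $\beta_0=(11C_A-4T_Rn_f)/12$. At the charm mass it is
$$a_c=a-2\beta_0La^2+(4\beta_0^2L^2-2\beta_1L)a^3 .\tag{2}$$

We take the following input from Ref. [1]. First, $X_1(0)=25/8-\pi^2/2$. Second, the non-logarithmic coefficient of $\rho^2$ in $\Gamma/\Gamma_0$ is $x_0+x_1a+x_2a^2$, where $x_0=-8$, $x_1=-34C_F$ and
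$$\begin{aligned}\frac{x_2}{C_F}={}&\bar C\Big(\tfrac{497\pi^2}{108}-\tfrac{2089}{8}+86\zeta_3-8\pi^2\ln2+\tfrac{121\pi^4}{540}\Big)+C_A\Big(\tfrac{11\pi^4}{18}-\tfrac{1813}{8}-\tfrac{19\pi^2}{6}\Big)\\&+T_RN_L\Big(\tfrac{118}{3}-\tfrac{4\pi^2}{3}\Big)+T_R\Big(\tfrac{977}{45}+8\pi^2\Big).\end{aligned}\tag{3}$$
Third, the coefficient of $\pi^2\rho^3$ is 16 in $X_1$, and in $X_2$ it is
$$\begin{aligned}&\bar C\Big(\tfrac{752}{9}-\tfrac{112\pi}{3}\Big)+C_A\Big(\tfrac{2044}{9}-\tfrac{1136\ln2}{3}-\tfrac{124}{3}L\Big)\\&+T_RN_L\Big(\tfrac{64\ln2}{3}-\tfrac{112}{9}+\tfrac{32}{3}L\Big)+T_R\Big(\tfrac{569}{36}+\tfrac{64}{3}L\Big).\end{aligned}\tag{4}$$
Finally, the charm loop contributes $C_FT_Ra^2U_C$ to $b\to u\ell\bar\nu$, with
$$U_C(\rho)-U_C(0)=-\tfrac54\pi^2\rho+\Big(21+\tfrac{8\pi^2}{3}\Big)\rho^2+\Big(\tfrac{64\ln2}{3}-\tfrac{95}{36}+\tfrac{32}{3}L\Big)\pi^2\rho^3+\dots\tag{5}$$

## III. Asymptotic expansion

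Loop momenta are either hard ($\sim m_b$) or soft ($\sim m_c$). The hard regions give the coefficients of the heavy-quark expansion [9]. The soft regions give matrix elements of its operators in a $b$-quark state dressed by charm loops.

Let $m_0$ be the hard part of the pole mass. Let $H_k$ and $H_m$ be the kinetic and chromomagnetic terms of the $1/m_0$ Hamiltonian. Through dimension six,
$$\frac{\Gamma}{\Gamma_0}=\frac{m_0^5}{m_b^5}\left[C_0+C_2\frac{\bar m_c^2}{m_0^2}+\frac{3\langle H_m\rangle-\langle H_k\rangle}{m_0}+\sum_iC_i\frac{\langle O_i\rangle}{m_0^3}\right],\tag{6}$$
$$m_b=m_0+\delta m+\frac{\mu_\pi^2}{2m_0}+E_k+E_m+E_D .\tag{7}$$
All operators, and the $\overline{\rm MS}$ mass $\bar m_c$, are renormalized at $\mu=m_b$. The coefficients of $H_{k,m}$ are needed only at tree level.

In Eq. (7), $\delta m$ is the static self-energy and $E_D$ is the energy shift due to the Darwin term. The shifts $E_k$ and $E_m$ are of second order in $H_k$ and $H_m$. It follows that $\langle H_k\rangle=\mu_\pi^2/2m_0+2E_k$ and $\langle H_m\rangle=2E_m$.

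Operators that depend on the heavy-quark spin average to zero. Odd powers of $m_c$ cannot occur in the coefficients, because $c_R\to-c_R$ reverses $m_c$ and leaves the weak vertex unchanged.

### A. Linear term

As explained in Ref. [2], the linear term comes only from $\delta m$. Since $\delta m$ depends on a single scale,
$$\delta m=\frac{\pi^2}{4}C_FT_R\,m_c\,a_c^2\,(1+d\,a_c).\tag{8}$$
It changes $\Gamma/\Gamma_0$ by $-5C_0\,\delta m/m_b$, up to $\mathcal O(a^4)$.

The constant $d$ follows from the three-loop mass relation [10]. For SU(3), Eq. (23) of the second paper in Ref. [10] gives
$$\begin{aligned}\frac{\bar m_b(m_b)}{m_b}\supset{}&a^2\Big(\rho^2-\tfrac{\pi^2}{6}\rho\Big)+a^3\rho^2L\Big(4+\tfrac{3\pi^2}{2}-\tfrac{\pi^4}{12}\Big)\\&+a^3\pi^2\rho\Big[\tfrac{1199\ln2}{81}-\tfrac{29513}{2430}-\tfrac{13\pi}{162}+\tfrac{31}{18}L+N_L\Big(\tfrac7{27}-\tfrac{2\ln2}{9}-\tfrac L9\Big)\Big].\end{aligned}\tag{9}$$
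The linear part must equal $-(\delta m/m_b)\,\partial\bar m_b/\partial m_0$, where $\partial\bar m_b/\partial m_0=1+C_Fa/2$. The logarithms agree with Eqs. (2) and (8), and the constants give
$$d_{\rm QCD}=\tfrac{29243}{405}+\tfrac{13\pi}{27}-\tfrac{2398\ln2}{27}+N_L\Big(\tfrac{4\ln2}{3}-\tfrac{14}{9}\Big).\tag{10}$$

In QED, $\delta m$ is half the $r$-independent term in the small-$r$ expansion of the potential between two like charges. (A connection of this kind was used for quarks in Ref. [11].) The one- and two-loop vacuum-polarization potentials have such terms in the ratio $-\frac\pi2:\big(\frac{13\pi^2}{9}+\frac{32\pi\ln2}{9}-\frac{766\pi}{135}\big)a_c$ [12]. Hence
$$d_{\rm QED}=\tfrac{1532}{135}-\tfrac{26\pi}{9}-\tfrac{64\ln2}{9}.\tag{11}$$

### B. Quadratic term

The term $C_2\bar m_c^2$ depends on $L$ only through $\bar m_c^2(m_b)/m_c^2$. Write $d\ln\bar m/d\ln\mu^2=-\sum_n\gamma_na^{n+1}$ and $\bar m_c(m_c)/m_c=1-C_Fa_c+z_2a_c^2$ [13]. This term then equals
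$$\rho^2\Big(\sum_n x_na^n\Big)\exp\int_0^L dL'\,\big(\omega_0a_c+\omega_1a_c^2+\omega_2a_c^3\big),\tag{12}$$
where $a_c=a_c(L')$ and
$$\omega_0=3C_F,\qquad\omega_1=4\gamma_1+4C_F\beta_0,\qquad\omega_2=4\gamma_2+4C_F\beta_1-4\beta_0(2z_2-C_F^2).$$
Equation (12) reproduces the $\rho^2$ logarithms of $X_1$ and $X_2$.

At third order there is a second source of logarithms, because the kinetic operator mixes with $m_c^2$. This is the counterpart of the two-loop mixing with the unit operator found in Ref. [14]. In an abelian theory only one dressed photon contributes to $\mu_\pi^2$ at this order. A photon of mass $\lambda$ produces no $\lambda^2\ln\lambda$ term in the pole mass, so the color factor must be $C_FC_AT_R$.

We read the coefficient from Eq. (9). The 4 multiplying $a^3\rho^2L$ is the factor $\omega_0$ from the running of $\bar m_c^2$, and the remainder is $-\mu_\pi^2/2m_b^2$. Therefore
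$$\mu_\pi^2(m_b)=-C_FC_AT_R\,a^3m_c^2\Big[\Big(\tfrac{3\pi^2}{2}-\tfrac{\pi^4}{12}\Big)L+{\rm const}\Big].\tag{13}$$
By Eqs. (6) and (7), this changes $\Gamma/\Gamma_0$ by $-3\mu_\pi^2/m_b^2$. Only five sixths of this effect comes from the pole mass, so it survives in a short-distance mass scheme.

### C. Cubic term

There are three contributions. Let $u=\pi^2C_FT_Ra^2\rho^3$. In the first two we drop non-logarithmic $\mathcal O(a^3)$ terms.

*Mass shift.* The quadratic term of the rate is proportional to $m_0^3$. Substituting $m_0=m_b-\delta m$ gives, for $b\to c$ only,
$$u\left[6+aL\,(18C_F-24\beta_0)\right].\tag{14}$$

*Second-order energies.* By Eqs. (6) and (7), $E_k$ and $E_m$ contribute $(E_m-7E_k)/m_b$. To find them, give the gluon a mass $\lambda$. The part of the one-loop energy that is odd in $\lambda$ is
$$\frac{C_Fg^2}{2}\int\frac{d^3k}{(2\pi)^3}\frac{1}{k^2+\lambda^2}\left[1+\frac{k^2}{m_b^2}\Big(\frac38-\frac12-\frac14\Big)\right].\tag{15}$$
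The three corrections are $E_k$, $E_m$ and $E_D$. The first arises from the recoil energy $k^2/2m_b$ flowing through the dressed Coulomb propagator.

A charm loop is inserted by integrating over $\lambda^2$ with weight $(T_Ra/3)R(\lambda^2)/\lambda^2$, where $R$ is the normalized spectral density. Its analytically continued moments are
$$M(\nu)=\int\frac{d\lambda^2}{\lambda^2}R\,\lambda^{2\nu}=-\frac6\nu\,B(2-\nu,2-\nu)\,m_c^{2\nu}.\tag{16}$$
The value $M(\frac12)=-\frac{3\pi}{2}m_c$ reproduces Eq. (8). The value $M(\frac32)=-4\pi m_c^3$ gives
$$(E_k,E_m,E_D)/m_b=\left(-\tfrac14,\ \tfrac13,\ \tfrac16\right)u .\tag{17}$$

These values hold at $\mu=m_c$, with $a\to a_c$. The known one-loop mixing [15], with the Darwin operator eliminated in favor of four-quark operators, gives
$$\frac{dE_k}{d\ln\mu}=\frac a3(5C_A+8C_F)E_D,\qquad\frac{dE_m}{d\ln\mu}=aC_A\Big(\frac{E_D}{12}-E_m\Big).\tag{18}$$
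Evolving to $m_b$, we find for both $b\to c$ and $b\to u$
$$\frac{E_m-7E_k}{m_b}=u\left[\frac{25}{12}+aL\Big(\frac{28}{9}C_F+\frac{163}{72}C_A-\frac{25}{3}\beta_0\Big)\right].\tag{19}$$

*Local operators.* With $h$ the static field and $v$ its velocity, the spin-independent operators are
$$Q_q=\bar hT^ah\;\bar q\,v\!\!\!/\,T^aq,\qquad S_q=\bar hh\;\bar q\,v\!\!\!/\,q .$$
The Darwin operator is proportional to $g^2\sum_qQ_q$, and we include the term $-5E_D/m_b$ here. At tree level the weak vertices produce $W_q=2Q_q+S_q/N_c$, where $q$ is the daughter quark.

The matrix element of $Q_c$ starts at $\mathcal O(a)$ and that of a massless flavor at $\mathcal O(a^2)$. By Furry's theorem, that of $S_q$ starts at $\mathcal O(a^3)$ or later. Dimension-six operators built only from light fields first contribute at $\mathcal O(a^3)$, without a logarithm.

Let $A_c$ and $A_u$ be the local contributions to $\Gamma/\Gamma_0$ in the two decays. The flavor non-singlet and singlet combinations $A_-=A_c-A_u$ and $A_+=A_c+N_LA_u$ evolve separately:
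$$A_\pm=16\pi^2C_F\rho^3\,a_c\,(1+r_\pm a_c)(1+c_\pm a)\exp\Big[-\int_{m_c}^{m_b}\gamma_\pm\,d\ln\mu\Big].\tag{20}$$
Here $r_\pm$ corrects the matrix element, $c_\pm$ corrects the Wilson coefficient, and $\gamma_\pm=g_0^\pm a+g_1^\pm a^2$. The two-loop mixing $S_q\to Q_q$ is included in $g_1^\pm$, which is sufficient through $\mathcal O(a^3)$.

Subtracting Eqs. (14) and (19) from Eqs. (4) and (5) fixes the sums $k_\pm=r_\pm+c_\pm$:
$$\begin{aligned}k_-&=\bar C\Big(\tfrac{47}{9}-\tfrac{7\pi}{3}\Big)+C_A\Big(\tfrac{511}{36}-\tfrac{71\ln2}{3}\Big)+T_R(N_L-1)\Big(\tfrac{4\ln2}{3}-\tfrac79\Big),\\k_+&=k_-+T_Rn_f\Big(\tfrac{4\ln2}{3}-\tfrac{85}{288}\Big).\end{aligned}\tag{21}$$

Since $r_\pm$ and $c_\pm$ multiply different couplings, we need them separately. Appendix B gives $c_-$. The difference $r_+-r_-$ is $n_f$ times the matrix element of a massless flavor, relative to the leading $\langle Q_c\rangle$. The extra massless loop supplies the factor $(T_Ra/3)[\ln(k^2/m_c^2)-5/3]$. By Eq. (16), the logarithm averages to $\partial_\nu\ln(M/m_c^{2\nu})|_{\nu=3/2}=4\ln2-2/3$. Thus
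$$c_-=-C_A+\tfrac79\bar C,\qquad c_+=c_-+\tfrac{139}{288}T_Rn_f,\qquad r_\pm=k_\pm-c_\pm .\tag{22}$$

Both values can be checked independently.

- The known Darwin coefficient $77/6$ [9] multiplies $4E_D/m_b$. Together with $-5E_D/m_b$ it gives $\frac1{16}\big(\frac23\cdot\frac{77}{6}-\frac56\big)=\frac{139}{288}$. This also tests Eq. (17).
- In QED, $\langle Q_c\rangle$ is the induced charge density at the origin. Then $r_+$ must be the ratio of the $r^2$ terms of the two potentials in Ref. [12], which is $\big(\frac{14\pi^2}{27}-\frac{80\pi}{81}\big)/\big(-\frac{2\pi}{9}\big)=\frac{40}{9}-\frac{7\pi}{3}$. Equation (22) gives the same value.

## IV. Evaluation of two-loop anomalous dimensions

The remaining ingredients are $g_1^\pm$. We use the convention $dO/d\ln\mu=-\gamma O$.

### A. Non-singlet operators

The heavy quark consists of two rays, along $\pm v$, with color charges $t_a$ and $t_b$. The light fields have charges $t_1$ and $t_2$, and the four charges sum to zero. Define $\Delta=(t_a-t_b)/2$.

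The mixing of a vector current into itself is even in $v$. Exchanging the two rays therefore shows that terms odd in $\Delta$ cancel. Terms without $\Delta$ depend only on the total color of the light pair. They vanish for $S_q$, whose current is conserved.

The charge $\Delta$ couples to the whole straight line, so it creates a Coulomb field. (The abelian version of this separation is used for beta decay in Ref. [16].) A Dirac field in a Coulomb potential of strength $\xi$ behaves as $r^{\sqrt{1-\xi^2}-1}$ at the origin. There is no cross term between the two light fields. Up to commutators, which are independent of $\Delta$, the $\Delta^2$ term of the anomalous dimension is therefore $-\pi^2a^2(\Delta\cdot t_1)^2$.

The color Fierz identity gives
$$(\Delta\cdot t_1)S=Q,\qquad(\Delta\cdot t_1)Q=\frac{N_c^2-4}{4N_c}Q+\frac{N_c^2-1}{4N_c^2}S .$$
The $Q$ component of $(\Delta\cdot t_1)^2W$ is then that of $W$ multiplied by
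$$\frac{N_c^2}{16}-\frac18+\frac1{4N_c^2}=\frac{C_A^2}{16}+\frac{C_A\bar C}{4}+\bar C^2 .\tag{23}$$

The remaining terms vanish for $C_A=0$, so their color factors are $C_A^2$, $C_AC_F$ and $C_AT_Rn_f$. Two conditions follow from the limit of large $N_c$ at fixed $n_f/N_c$. There $W$ factorizes into two heavy-light currents, and $\gamma_-\to2\gamma_{hl}$, with [17]
$$\gamma_{hl}=-\tfrac34C_Fa+\tfrac{C_Fa^2}{16}\Big[\Big(\tfrac52-\tfrac{8\pi^2}{3}\Big)C_F+\Big(\tfrac{2\pi^2}{3}-\tfrac{49}{6}\Big)C_A+\tfrac{10}{3}T_Rn_f\Big].\tag{24}$$

For the $C_AC_F$ term we use current algebra, following Sirlin [18]. The gluon that supplies $C_F$ acts like an abelian field coupled only to the light quarks. The other gluon, of momentum $k$, sees those quarks through the color-antisymmetric part of a product of two currents. In Euclidean space its short-distance expansion is
$$T_{\mu\nu}(k;V)=\frac{k_\mu V_\nu+k_\nu V_\mu-\delta_{\mu\nu}\,k\cdot V}{k^2}+\kappa\Big(\delta_{\mu\nu}-\frac{k_\mu k_\nu}{k^2}\Big)\frac{k\cdot V}{k^2},\tag{25}$$
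where $V$ is the light current. The Ward identity fixes the first term. The constant $\kappa=C_Fa/2$ is the correction to the unpolarized Bjorken sum rule [19].

In Feynman gauge and in units of $C_Aa/4$, there are three contributions. Brackets denote angular averages with $V=v$.

- The heavy-quark field gives $-2$.
- Exchange with the heavy line gives $-2\langle k^2T_{vv}/k\cdot v\rangle=-2(1+3\kappa/4)$.
- Exchange within the light system reduces, by the Ward identity for a current at zero momentum, to $-2\langle k\cdot v\,T_{\mu\mu}\rangle=1-3\kappa/2$.

The sum is $-3(1+\kappa)$. Combining this with Eqs. (23) and (24), we obtain
$$g_0^-=-\tfrac34C_A,\qquad g_1^-=-C_A^2\Big(\tfrac{83}{192}+\tfrac{\pi^2}{24}\Big)+\tfrac5{24}C_AT_Rn_f-\tfrac38C_A\bar C-\pi^2\bar C\Big(\bar C+\tfrac{C_A}{4}\Big).\tag{26}$$

As a check, the same reasoning applies to a single heavy ray with Casimir $C_h$. In units of $(a/4)^2$ it gives
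$$C_h\Big[\Big(\tfrac{17}{4}-\tfrac{4\pi^2}{3}\Big)C_h-6C_F+\Big(\tfrac{2\pi^2}{3}-\tfrac{49}{6}\Big)C_A+\tfrac{10}{3}T_Rn_f\Big].$$
For $C_h=4/3$ this equals $(16\zeta_2+20n_f-322)/9$, the diagrammatic result for the baryon current $\Lambda_2$ in Ref. [20].

### B. Penguin mixing

The singlet operator also receives contributions from diagrams in which its light quarks form a closed loop. Give that loop a mass $m$ and let $\mathcal W[A]$ be its effective action. Up to normalization, $Q_q$ is the current $\mathcal J=\delta\mathcal W/\delta A$ placed on the heavy line. At low energies $\mathcal J$ reduces to a multiple of $j=\delta(F^2/4)/\delta A$. The ultraviolet poles of that multiple determine the mixing.

We use the Euclidean background Feynman gauge. To first order in the background, a gluon behaves as a vector particle of unit charge, and color supplies a factor $C_A$. Take $A_\mu=v_\mu e^{iqx}$ with $q\cdot v=0$, so that $j=q^2v$. With $P=p-A$, the gluon kinetic operator is
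$$K_{\mu\nu}=P^2\delta_{\mu\nu}+2[P_\mu,P_\nu]+T_{\mu\nu}(k;j)\big|_{\kappa=0}.\tag{27}$$
The last term describes scattering off the light quarks that create $j$. With it, $\mathcal D_{\mu\nu}=K_{\mu\nu}-P_\mu P_\nu$ satisfies $\mathcal DP=0$. The axial part of that scattering is antisymmetric in $\mu\nu$ and drops out below.

The polarization function of the loop is
$$\Pi(x)=6\sigma\,\Gamma(\epsilon)\int_0^1d\alpha\,\alpha\bar\alpha\,(m^2+\alpha\bar\alpha x)^{-\epsilon},\qquad\sigma=\frac{T_R}{12\pi^2},\quad\bar\alpha=1-\alpha,$$
and we set $\hat\Pi=\Pi-\Pi(0)$. The local part of $\mathcal W$ gives $\mathcal J=\Pi(0)j$. The second variation of the remainder is
$$\mathcal P=\mathcal D\,\hat\Pi(\mathcal D)-\tau ,\tag{28}$$
which defines a finite transverse tensor $\tau$, computed in Appendix C.

The additional gluon either returns to the quark loop or ends on the heavy line. These two cases give
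$$\frac{g^2}{2}{\rm Tr}\,K^{-1}\delta\mathcal P-g^2C_A\int\frac{d^Dk}{(2\pi)^D}\frac{(\mathcal PK^{-1})_{vv}}{k\cdot v},\tag{29}$$
where $\delta=\delta/\delta A$. The trace equals
$$\delta\Gamma_2+\frac{g^2}{2}{\rm Tr}\,\delta K\,K^{-1}\mathcal PK^{-1},$$
where $\Gamma_2=\frac{g^2}{2}{\rm Tr}\,K^{-1}\mathcal P$ is the two-loop effective action. In units of $\sigma j\,(a/4)\,m^{-4\epsilon}$, Eq. (29) has five parts.

1. The pole of $\Gamma_2$ is fixed by the quark term of $\beta_1$. It gives $(5C_A+3C_F)/(2\epsilon)$.

2. On transverse modes, $\hat\Pi(\mathcal D)=\hat\Pi(K)-P\,\hat\Pi(P^2)P^{-2}P$. In the trace it yields $\frac12\delta\,{\rm Tr}[\Phi(K)-\Phi(P^2)]$, with $\Phi'(x)=\hat\Pi(x)/x$. In the line integral, the longitudinal piece is a total derivative and yields another $-\frac12\delta\,{\rm Tr}\,\Phi(P^2)$. The sum is governed by the heat-kernel coefficient $(26-D)C_A/3$ of a gluon and its ghosts:
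$$-\frac{26-D}{6}\,\frac{C_A\,m^{4\epsilon}}{\sigma\,\Gamma(1-\epsilon)}\int_0^\infty\frac{dx\,\hat\Pi(x)}{x^{1+\epsilon}}=\frac{26-D}{6}\,C_A\frac{1-5\epsilon/3}{2\epsilon^2}=C_A\Big(\frac{11}{6\epsilon^2}-\frac{26}{9\epsilon}\Big).$$

3. In the line integral, $\hat\Pi(K)$ gives $2-q^2/k^2$ times the divided difference of $\hat\Pi$ at $(k\pm q/2)^2$. The $q^2$ term is $\frac12\hat\Pi''+\frac{x}{12}\hat\Pi'''-\hat\Pi'/x$, with $x=k^2$. At large $x$ it tends to $\frac43\sigma/x^2$, and so contributes $\frac43\cdot C_A/(2\epsilon)$.

4. In the line integral, $\tau$ contributes $\frac5{12}\cdot C_A/(2\epsilon)$, by Eq. (C3).

5. In the trace, $\tau$ contributes $-\frac13\cdot C_A/(2\epsilon)$, by Eq. (C4).

Adding these, the bare operators satisfy
$$\mathcal J=\sigma j\left\{\frac{m^{-2\epsilon}}{\epsilon}+\frac a4\,m^{-4\epsilon}\Big[\frac{11C_A}{6\epsilon^2}+\frac w\epsilon\Big]\right\},\qquad w=\frac{23}{72}C_A+\frac32C_F .\tag{30}$$
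The field equation replaces $j$ by $-g^2$ times the light-quark current. Renormalizing $g^2$ then cancels the $\ln m/\epsilon$ terms, which checks the double pole. The simple pole is $-\frac43T_R\,[a/4+w(a/4)^2]$ per flavor. Applying $-2a\,\partial_a$ to it, we find
$$g_0^+=g_0^-+\tfrac23T_Rn_f,\qquad g_1^+=g_1^-+T_Rn_f\Big(\tfrac12C_F+\tfrac{23}{216}C_A\Big).\tag{31}$$

The one-loop values reproduce the logarithms in Eqs. (4) and (5). The abelian part of Eq. (31) is $d\ln\alpha/d\ln\mu$, as Maxwell's equation requires.

To test the $C_A$ term, we replaced the heavy line by a light-quark current. The numbers $\frac43$ and $\frac5{12}$ become $\frac{61}{18}$ and $\frac1{12}$. Emission from that line adds $\bar C\big(\frac{2}{3\epsilon^2}-\frac{17}{9\epsilon}\big)$ to the bracket in Eq. (30). After including quark bubbles and the structure with three Dirac matrices, we recover the known $n_f$ terms $\big(\frac{368}{81},\frac{1334}{81},-\frac8{81},-\frac5{27}\big)$ in the two-loop mixing of the penguin operator $P_4$ [21].

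The purely gluonic part of the heavy-quark mixing also enters the Darwin coefficient of Ref. [22]. We have not compared with that calculation.

## V. Results and summary

Expanding Eqs. (8), (12) and (20), and adding Eqs. (13), (14) and (19), gives the formulas in Appendix A. Their numerical values are listed in Table I.

**Table I.** Third-order coefficients. The quark decays are evaluated for $N_L=3$.

| | $\rho$ | $\rho L$ | $\rho^2L$ | $\rho^2L^2$ | $\rho^2L^3$ | $\rho^3L$ | $\rho^3L^2$ |
|---|---|---|---|---|---|---|---|
| $X_3$, $b\to c$ | −48.415 | 51.404 | −4320.6 | 114.06 | −2.8889 | 5650.3 | 4949.6 |
| $U_3$, $b\to u$ | −48.415 | 51.404 | 124.73 | 0 | 0 | −577.27 | −412.33 |
| $X_3$, muon | 55.102 | −16.449 | −75.408 | −140.44 | −63.556 | −1732.0 | 210.55 |

For the muon, $\rho=4.83633\times10^{-3}$, and the three powers of $\rho$ contribute
$$X_3(\rho)-X_3(0)=0.691+0.141+0.002=0.834 .\tag{32}$$
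Ref. [8] defines $\Delta q$ by $\Gamma=\Gamma_0(1+\Delta q)$ and uses $1/\bar\alpha(m_\mu)=135.9019$. With that coupling,
$$\Delta q^{(3)}_m=+10.7\times10^{-9}.\tag{33}$$

The largest omitted term is expected to be the $\rho^2$ constant. Its values at the three lower orders are $-8$, $-34$ and $-44.6$. Even a third-order value of $10^3$ would change Eq. (33) by only $0.3\times10^{-9}$. This is an estimate of the truncation error, not a bound.

The correction (33) is three times the uncertainty of the second-order hadronic contribution in Ref. [8], and about a third of the total theoretical uncertainty. It moves that prediction to
$$\Delta q=(-4\,384\,668\pm34)\times10^{-9}.$$
The resulting shift of $G_F$, $-0.005$ ppm, is well below the present experimental error.

In summary, the small-mass expansion of Ref. [1] has been carried to third order, completely for the linear term and for all logarithms through $\rho^3$. For quarks, these terms give the non-analytic behavior at $\rho\to0$ that a truncated expansion around $\rho=1$ cannot reproduce. An exact five-loop calculation will have to agree with them.

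## Appendix A: Analytical results

The third-order correction is
$$\begin{aligned}X_3(\rho)={}&X_3(0)-\frac{5\pi^2}{4}T_R\Big[d+C_F\Big(\frac{25}{8}-\frac{\pi^2}{2}\Big)-4\beta_0L\Big]\rho\\&+\big[q_3L^3+q_2L^2+q_1L+q_0\big]\rho^2+\pi^2\big[t_2L^2+t_1L+t_0\big]\rho^3+\mathcal O(\rho^4L^4).\end{aligned}\tag{A1}$$
The constant $d$ is given by Eq. (10) or (11), while $q_0$ and $t_0$ are not determined here. The quadratic logarithms are
$$\begin{aligned}C_Fq_3&=\tfrac16x_0\omega_0(\omega_0-2\beta_0)(\omega_0-4\beta_0),\\C_Fq_2&=x_0(\omega_0\omega_1-\beta_1\omega_0-2\beta_0\omega_1)+\tfrac12x_1\omega_0(\omega_0-2\beta_0),\\C_Fq_1&=x_0\omega_2+x_1\omega_1+x_2\omega_0+C_FC_AT_R\Big(\tfrac{9\pi^2}{2}-\tfrac{\pi^4}{4}\Big).\end{aligned}\tag{A2}$$

For the cubic logarithms, set $\eta_\pm=g_0^\pm-2\beta_0$ and
$$B_2^\pm=\tfrac12\eta_\pm^2-\beta_0\eta_\pm,\qquad B_1^\pm=k_\pm\eta_\pm+g_1^\pm-2\beta_1-2\beta_0r_\pm .$$
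Then
$$\begin{aligned}t_2&=\frac{16}{n_f}\big(B_2^++N_LB_2^-\big),\\t_1&=\frac{16}{n_f}\big(B_1^++N_LB_1^-\big)+T_R\Big(\tfrac{190}{9}C_F+\tfrac{163}{72}C_A-\tfrac{97}{3}\beta_0\Big).\end{aligned}\tag{A3}$$

For $U_3$ the linear term is the same, $q_3=q_2=0$, and
$$\begin{aligned}q_1&=T_R\Big[C_F(63+8\pi^2)+C_A\Big(\tfrac{9\pi^2}{2}-\tfrac{\pi^4}{4}\Big)\Big],\qquad t_2=\frac{16}{n_f}\big(B_2^+-B_2^-\big),\\t_1&=\frac{16}{n_f}\big(B_1^+-B_1^-\big)+T_R\Big(\tfrac{28}{9}C_F+\tfrac{163}{72}C_A-\tfrac{25}{3}\beta_0\Big).\end{aligned}\tag{A4}$$

Table I uses the following standard constants [13].

| | $\beta_0$ | $\beta_1$ | $\gamma_1$ | $\gamma_2$ | $z_2$ |
|---|---|---|---|---|---|
| QCD, $n_f=4$ | $\frac{25}{12}$ | $\frac{77}{24}$ | $\frac{263}{72}$ | $9.94704$ | $-11.20818$ |
| QED | $-\frac13$ | $-\frac14$ | $-\frac{11}{96}$ | $\frac{719}{3456}+\frac{3\zeta_3}{4}$ | $\frac{593}{384}-\frac{23\pi^2}{48}-\frac{3\zeta_3}{4}+\frac{\pi^2\ln2}{2}$ |

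For the muon decay, Eq. (A1) becomes
$$\begin{aligned}X_3(\rho)-X_3(0)={}&-\frac{5\pi^2}{4}\Big\{\frac{15631}{1080}-\frac{26\pi}{9}-\frac{\pi^2}{2}-\frac{64\ln2}{9}+\frac43L\Big\}\rho\\&+\Big\{\Big(250\zeta_3-\frac{732521}{1080}+\frac{1729\pi^2}{36}-\frac{104\pi^2\ln2}{3}+\frac{121\pi^4}{180}\Big)L\\&\qquad-\frac{1264}{9}L^2-\frac{572}{9}L^3+q_0\Big\}\rho^2\\&+\Big\{\frac{64}{3}L^2+\Big(217-\frac{224\pi}{3}-16\pi^2\Big)L+t_0\Big\}\pi^2\rho^3+\dots\end{aligned}\tag{A5}$$

## Appendix B: One-loop coefficient

One-loop coefficients of four-quark operators are known [22,23]. We derive the spin-averaged combination in the scheme used in Section IV.

At tree level the lepton tensor selects spatial heavy-light currents. Their matching coefficient [24] enters squared and gives the bare virtual correction $-C_F(a/4)(3/\epsilon+8)$.

A hard gluon crossing the cut has color factor $\bar C$ on $Q_q$. Set $m_b=1$ and take the external light quark at zero momentum. Let $z=1-y$ be the squared mass of the lepton pair and $x$ the gluon virtuality. Define $\omega=(y+x)/2$, $e=1-\omega$ and $f=(y-x)/2$. Relative to the tree term, the correction is
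$$\frac a4\bar C\,\frac{1+2\epsilon}{3-2\epsilon}\int_0^1dy\,y^{1-2\epsilon}\left[\Big(1+\frac{x^2-2x(2-y)}{y^2}\Big)^{\frac12-\epsilon}\Big(\frac{R_{cc}}{x^2}+\frac{R_{bc}}{xy}+\frac{R_{bb}}{y^2}\Big)\right]_{x^0}.\tag{B1}$$
Taking the coefficient of $x^0$ implements the cut through repeated massless propagators. Through $\mathcal O(\epsilon)$ the traces are
$$\begin{aligned}R_{cc}&=(2-2\epsilon)\big[4\omega ef+2(1-2\epsilon)z\omega^2-x\big(2e^2+(1-2\epsilon)z\big)\big],\\R_{bc}&=2\big[4ef+(6-2\epsilon)zf-(4-6\epsilon)z\omega-8\epsilon z\omega e\big],\\R_{bb}&=(2-2\epsilon)\,y\big(2e^2+(1-2\epsilon)z\big)-(3-2\epsilon)\big[4+(2-2\epsilon)y\big]ze .\end{aligned}$$
After division by $3-2\epsilon$, the three integrals are
$$-\frac1\epsilon+\frac{17}{6},\qquad\frac2\epsilon-3,\qquad\frac2\epsilon+\frac{95}{18}.$$
Equation (B1) therefore equals $\bar C(a/4)(3/\epsilon+100/9)$. The total pole, $-3C_Aa/(8\epsilon)$, is cancelled by the renormalization of $Q_q$. The finite part is $c_-=-2C_F+\frac{25}{9}\bar C$, as used in Eq. (22).

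## Appendix C: The quark triangle

Take incoming gluon momenta $p_i$ and transverse polarizations $e_i$, and define $f_i=p_i\otimes e_i-e_i\otimes p_i$. In the worldline representation [25], the subtracted quark-loop vertex is
$$V=\sum_{\rm cyclic}\Big[\hat\Pi(p_3^2)\,e_2\!\cdot\! f_3\!\cdot\! e_1+\tfrac12{\rm tr}(f_1f_2)\,(p_1-p_2)\!\cdot\! e_3\,I_3\Big]+I_0\,{\rm tr}(f_1f_2f_3),\tag{C1}$$
where
$$\{I_3,\,I_0\}=-6\sigma\int d^3\alpha\;\delta\Big(1-\sum\alpha_i\Big)\frac{\{\alpha_3^2(1-\alpha_3),\ \ \alpha_1\alpha_2+\alpha_2\alpha_3+\alpha_3\alpha_1-2\alpha_1\alpha_2\alpha_3\}}{m^2+\alpha_2\alpha_3p_1^2+\alpha_1\alpha_3p_2^2+\alpha_1\alpha_2p_3^2}.$$

Put $p_{1,2}=\pm k-q/2$, $p_3=q$ and $e_3=v$, and define
$$\begin{aligned}&\xi=k\cdot v,\qquad E=e_1\cdot e_2,\qquad B=(e_1\cdot v)(e_2\cdot q)-(e_2\cdot v)(e_1\cdot q),\\&G=2\xi\,(e_1\cdot q)(e_2\cdot q)-(k\cdot q)\big[(e_1\cdot q)(e_2\cdot v)+(e_1\cdot v)(e_2\cdot q)\big].\end{aligned}$$
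For $k^2\gg m^2\gg q^2$, the parameter integrals needed through $\mathcal O(q^2)$ are
$$k^2I_{1,2}=\tfrac12\hat\Pi-\tfrac7{12}\sigma,\qquad k^2I_0=\hat\Pi-\tfrac52\sigma,\qquad I_3=\frac{\hat\Pi(p_1^2)-\hat\Pi(p_2^2)}{p_1^2-p_2^2}+\frac{\sigma q^2}{3k^4}.$$
To the same accuracy, ${\rm tr}(f_1f_2f_3)=k^2B+E\xi q^2-G$, and the tensors multiplying $I_1$ and $I_2$ add up to $2G$.

The vertex of $-\mathcal D\hat\Pi(\mathcal D)$ is $2\xi E+2B+E\xi q^2/k^2$ times the divided difference of $x\hat\Pi(x)$ at $p_{1,2}^2$. When it is subtracted from Eq. (C1), all logarithms cancel and leave
$$\tau=\sigma\Big[-\frac B2+\frac{E\xi q^2}{6k^2}+\frac{G}{3k^2}\Big]=\frac{\sigma}{k^2}\Big[-\frac12{\rm tr}(f_1f_2f_3)+\frac23E\xi q^2-\frac G6\Big].\tag{C2}$$

For the line integral we use the second form, with $e_{1,2}$ the transverse projections of $v$. The trace vanishes, $E\to1-\xi^2/k^2$, and $G\to2\xi(k\cdot q)^2/k^2$. The angular average is
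$$\Big\langle\frac{\tau_{vv}}{\xi}\Big\rangle=\Big(\frac12-\frac1{12}\Big)\frac{\sigma q^2}{k^2}=\frac5{12}\frac{\sigma q^2}{k^2}.\tag{C3}$$

For the trace term we use the first form and contract it with the gluon vertex $2\xi E+2B$. The polarization sums are $\sum E^2=3$, $\sum EB=\xi q^2/k^2$, $\sum EG=2\xi q^2$ and $\langle\sum B^2\rangle=q^2$. They give
$$\frac12\Big\langle\sum(2\xi E+2B)\,\tau\Big\rangle=-\frac13\sigma q^2 .\tag{C4}$$

## References

[1] A. Pak and A. Czarnecki, Phys. Rev. D **78**, 114015 (2008).

[2] A. Pak and A. Czarnecki, Phys. Rev. Lett. **100**, 241807 (2008).

[3] M. Egner, M. Fael, K. Schönwald and M. Steinhauser, arXiv:2308.01346.

[4] M. Fael, K. Schönwald and M. Steinhauser, Phys. Rev. D **104**, 016003 (2021); M. Czakon, A. Czarnecki and M. Dowling, arXiv:2104.05804.

[5] M. Fael and J. Usovitsch, Phys. Rev. D **108**, 114026 (2023).

[6] L. Chen, X. Chen, X. Guan and Y.-Q. Ma, arXiv:2602.11537 and arXiv:2602.11879.

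[7] C. W. Bauer, A. F. Falk and M. E. Luke, Phys. Rev. D **54**, 2097 (1996).

[8] A. Eberhart et al., arXiv:2607.02657.

[9] I. I. Bigi, M. A. Shifman, N. G. Uraltsev and A. I. Vainshtein, Phys. Rev. Lett. **71**, 496 (1993); A. V. Manohar and M. B. Wise, Phys. Rev. D **49**, 1310 (1994); M. Gremm and A. Kapustin, Phys. Rev. D **55**, 6924 (1997).

[10] S. Bekavac, A. Grozin, D. Seidel and M. Steinhauser, JHEP **10** (2007) 006; M. Fael, K. Schönwald and M. Steinhauser, JHEP **10** (2020) 087, arXiv:2008.01102.

[11] A. H. Hoang, hep-ph/0008102.

[12] J. Blomqvist, Nucl. Phys. B **48**, 95 (1972).

[13] J. A. M. Vermaseren, S. A. Larin and T. van Ritbergen, Phys. Lett. B **405**, 327 (1997); N. Gray, D. J. Broadhurst, W. Grafe and K. Schilcher, Z. Phys. C **48**, 673 (1990).

[14] M. Neubert, Phys. Lett. B **393**, 110 (1997).

[15] C. W. Bauer and A. V. Manohar, Phys. Rev. D **57**, 337 (1998).

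[16] R. J. Hill and R. Plestid, arXiv:2309.07343.

[17] X. Ji and M. J. Musolf, Phys. Lett. B **257**, 409 (1991); D. J. Broadhurst and A. G. Grozin, Phys. Lett. B **267**, 105 (1991).

[18] A. Sirlin, Rev. Mod. Phys. **50**, 573 (1978).

[19] W. A. Bardeen, A. J. Buras, D. W. Duke and T. Muta, Phys. Rev. D **18**, 3998 (1978).

[20] S. Groote, J. G. Körner and O. I. Yakovlev, hep-ph/9604349 and hep-ph/9609469.

[21] K. G. Chetyrkin, M. Misiak and M. Münz, Nucl. Phys. B **520**, 279 (1998); M. Gorbahn and U. Haisch, Nucl. Phys. B **713**, 291 (2005).

[22] D. Moreno, arXiv:2402.13805.

[23] M. Ciuchini, E. Franco, V. Lubicz and F. Mescia, Nucl. Phys. B **625**, 211 (2002).

[24] E. Eichten and B. Hill, Phys. Lett. B **234**, 511 (1990).

[25] M. J. Strassler, Nucl. Phys. B **385**, 145 (1992); N. Ahmadiniaz and C. Schubert, Nucl. Phys. B **869**, 417 (2013).
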